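# Exact asymptotics of tunneling in a nonharmonic time-dependent potential

Claude

*Autonomous unpublished manuscript*

**Abstract**

A particle can cross an opaque barrier containing a slowly pulsed well by direct tunneling, by activation assisted tunneling, or by elevator resonant activation. We derive the probabilities of all three processes from the Schrödinger equation, with prefactors and with vanishing relative error. The well has finite width, and we make no expansion in its depth. The crossover time between direct tunneling and activation is obtained up to an error that tends to zero for thick barriers. It exceeds the perturbative estimate of Støvneng and Jauho already at leading order, by a factor of about 3.3 at the energies of their first example. Activation assisted tunneling never dominates for a rectangular barrier, and for a stepped barrier it dominates in an explicit window of pulse durations. Elevated particles leave the barrier top with a universal line shape, the square root of a Planck factor.

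---

A time-dependent field can change a tunneling probability by many orders of magnitude. For harmonic fields this is understood in terms of sidebands, the Büttiker–Landauer time $\tau_{BL}$ and complex-time trajectories [1,2]. Pulsed homogeneous fields have been treated more recently [3].

Azbel' [4] considered a pulse of duration $T$ which opens a well inside the barrier, and his WKB analysis gave three channels. A particle of energy $E_i$ may tunnel directly. It may gain some energy and tunnel out below the lowest position $E_0$ of the resonant level, which is activation assisted tunneling (AAT). Or it may be captured by the level and carried to the barrier top $V_0$, which is elevator resonant activation (ERA). Støvneng and Jauho [5] saw all three channels in wave-packet simulations with a well of finite width. From first-order perturbation theory they estimated the crossover from direct tunneling to activation. For thick barriers their Eq. (5) reads

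$$T_c^{SJ}=\frac4\pi\,\tau_{BL}\frac{V_0-E_i}{E_0-E_i}+O(\ln\tau_{BL}).\tag{1}$$

The expansion parameter, well depth times $T/\hbar$, is however large in this regime. Later work by Granot and by Zangwill and Granot [6,7] combined numerics with analytic approximations and found interference effects that suppress activation. We know of no controlled calculation of the three probabilities.

In the present work we give such a calculation. Weighing a complex-time exponent of Landau–Dykhne type [8] against a tunneling exponent is WKB reasoning, and we do not claim that idea. (For the contents of Ref. [4] we rely on Refs. [5,6].) We also borrow the use of dissipative paths from the rigorous theory of few-level transitions [9]. To our knowledge the new results are the proofs, the prefactors, the crossover formula (35), the AAT window (36) and the line shape (9).

We set $\hbar=2m^*=1$ and use the pulse of Ref. [5]:

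$$H(t)=H_0-f(t/T)W(x),\qquad H_0=-\partial_x^2+V(x),\qquad f(s)=1/\cosh s.\tag{2}$$

The well profile $W\ge0$ is bounded, even, nonzero and supported in $[-a,a]$. The barrier $V$ is even and compactly supported, with $0\le V\le V_0$ and $V=V_0$ for $|x|\le L$. It is otherwise arbitrary. We fix $W$ and $V_0$ and let $T\to\infty$ with $L/\ln T\to\infty$. Constants $C,c>0$ do not depend on $T$ or $L$. We write $w=\sqrt W$, $Y=V-V_0$ and $u\cdot v=\int uv\,dx$, without complex conjugation.

Let $E_r(g)$ and $\varphi_g>0$ be the ground-state energy and normalized ground state of $h(g)=-\partial_x^2+V_0-gW$. We assume $E_0\equiv E_r(1)>0$. Since $f(i\sigma)=\sec\sigma$, the level reaches an energy $E\in[0,E_0)$ at the imaginary time $iT\sigma(E)$, where $0<\sigma(E)<\pi/2$. We define

$$E_r(\sec\sigma(E))=E,\qquad I(E)=\int_E^{E_0}\sigma(E'')\,dE''.\tag{3}$$

Put $I=0$ above $E_0$ and $I=I(0)$ below zero. As $\sigma$ is decreasing, $I$ is convex on $[0,\infty)$.

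Let $\psi_E$ be the energy-normalized scattering state of $H_0$ incident from the left. An incoming packet $\int A(E)\psi_Ee^{-iEt}dE$ has an outgoing state $\psi_{out}=\lim_{t\to\infty}e^{iH_0t}\psi(t)$. The transmitted amplitude is its component along $\overline{\psi_E(-x)}$,

$$A_{tr}(E)=t_EA(E)+\int M(E,E')A(E')\,dE',\tag{4}$$

where $t_E$ is the static amplitude. The barrier shape enters the leading term of $M$ through a single static quantity,

$$\beta(E)=j_E\cdot w\psi_E,\qquad j_E=\frac{w\varphi_g}{\|w\varphi_g\|\sqrt{\sin\sigma(E)}},\qquad g=\sec\sigma(E).\tag{5}$$

Finally, let $U$ be the propagator of $H(t)$ and $\Omega=\lim_{t\to\infty}e^{iH_0t}U(t,0)$. Then $\Xi=\Omega\varphi_1$ is the outgoing state of a particle placed in the level at $t=0$. Fix $E_1\in(E_0,V_0)$, and let $\Pi$ project on $H_0\ge E_1$.

**Result 1.** For all $E,E'>0$,

$$|M(E,E')|\le CT^8\|w\psi_E\|\,\|w\psi_{E'}\|\,e^{-T|I(E)-I(E')|}.\tag{6}$$

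Uniformly on compact subsets of $0<E'<E<E_0$,

$$M(E,E')=2\pi iT\,e^{-T[I(E')-I(E)]}\Big[\beta(E)\beta(E')+O(T^{-1/2})\|w\psi_E\|\,\|w\psi_{E'}\|\Big].\tag{7}$$

**Result 2.** If $A$ is supported in a fixed compact subset of $(0,E_0)$, then

$$\Pi\psi_{out}=i\sqrt{2\pi T}\int A(E')e^{-TI(E')}\Big[\beta(E')\,\Pi\Xi+O(T^{-1/2})\|w\psi_{E'}\|\Big]dE'.\tag{8}$$

**Result 3.** If $L\ge T^{2/3}$, the distribution of $\varepsilon=T(H_0-V_0)$ in the state $\Xi$ converges weakly to the probability density

$$p(\varepsilon)=\frac{2}{\sqrt{e^{2\pi\varepsilon}-1}},\qquad\varepsilon>0.\tag{9}$$

In particular $\|\Pi\Xi\|\to1$. Since $\Xi$ is even, half of it is transmitted.

We first prove these statements and then apply them to the two structures of Ref. [5].

For a unit vector $v\in L^2(-a,a)$, let $\chi$ solve

$$i\dot\chi=H(t)\chi-fwv\,e^{-iz't},\qquad\chi(-\infty)=0.\tag{10}$$

Put $q=f\,(ve^{-iz't}+w\chi)$ and $\mathcal T(z,z')v=\hat q(z)\equiv\int e^{izt}q\,dt$. We allow $|\mathrm{Im}\,z|,|\mathrm{Im}\,z'|\le\eta=1/(4T)$ and write $E,E'$ for the real parts. Since $i\dot\chi=H_0\chi-wq$, the outgoing wave is $i\int e^{iH_0t}wq\,dt$. Hence

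$$M(E,E')=i\,w\psi_E(-x)\cdot\mathcal T(E,E')\,w\psi_{E'}.\tag{11}$$

Explicitly,

$$\mathcal T(z,z')=\int e^{i(z-z')t}f\,dt+i\iint_{t>t'}e^{izt-iz't'}f(t/T)f(t'/T)\,wU(t,t')w\,dt\,dt'.\tag{12}$$

Three properties follow:

$$\|\mathcal T\|\le CT^2,\qquad\mathcal T(z,z')^{\sf T}=\mathcal T(z',z),\qquad\|\mathcal T\|\le e^{CT-T|E-E'|}.\tag{13}$$

The first uses unitarity, and the second uses $U(t,t')^{\sf T}=U(-t',-t)$. For the third, shift both times by $\pm iT$. The Dyson series in $W$ is analytic under this shift and bounded by $\exp(T\|W\|\int|f(u\pm i)|du)$.

Consider first the infinitely thick barrier $V\equiv V_0$. Its kernel $\mathcal T_\infty$ also obeys (13). Let $E'<E_0$, and put $\sigma'=\sigma(\max(E',0))$ and $\tau'=T\sigma'$. Let $\chi_-$ and $\chi_+$ solve the equation in (10) and vanish at $-\infty$ and $+\infty$, respectively. Their Dyson series along horizontal lines continue them analytically to $0\le\mathrm{Im}\,t\le\tau'$.

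Write $t/T=s=u+i\sigma$. In this strip $u\,\mathrm{Im}f(u+i\sigma)\le0$. Because $W\ge0$, horizontal propagation *toward* the imaginary axis is therefore a contraction from either side. Let $F=\chi_-$ in the left half of the strip and $F=\chi_+$ in the right half. Duhamel's formula gives

$$\|F(t)\|\le CT\,e^{E'\,\mathrm{Im}\,t}\,e^{-3|u|/4}.\tag{14}$$

The jump $D=\chi_--\chi_+$ solves the homogeneous equation. On the imaginary axis this is $\partial_\tau D(i\tau)=h(\sec(\tau/T))D(i\tau)$, with a self-adjoint generator. Put $\mathcal E(\sigma)=E_r(\sec\sigma)$ and $G(\sigma)=\int_0^\sigma\mathcal E$. For $E\ge0$, Eq. (3) gives $I(E)=\max_{\sigma\ge0}[G(\sigma)-E\sigma]$. Starting from (14) at $i\tau'$ and descending with $h\ge\mathcal E$, we find

$$\|D(iT\sigma)\|\le CT\,e^{-TI(E')+TG(\sigma)},\qquad0\le\sigma\le\sigma'.\tag{15}$$

On the real axis $\chi_-=F+\Theta(t)D$, where $\Theta$ is the step function, and $\|D(t)\|=\|D(0)\|$. Let $B(t)$ be analytic in the strip and of growth at most $e^{|u|/4}$. Cauchy's theorem gives

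$$\int_{\mathbb R}BF\,dt=\int_{\mathbb R+i\tau'}BF\,dt-i\int_0^{\tau'}B(i\tau)D(i\tau)\,d\tau.\tag{16}$$

Take $B=e^{izt}fw$ with $E\ge\max(E',0)$, and shift the first term of (12) to the same height. Then $\mathcal T_\infty v$ has a horizontal, a vertical and a real-axis part. They are bounded by $CT^2$ times $e^{-(E-E')\tau'}$, $e^{-T[I(E')-I(E)]}$ and $e^{-TI(E')}$, respectively, and the second is the largest. The other orderings of the energies, and large $|E-E'|$, are covered by (13). Thus for all energies

$$\|\mathcal T_\infty(z,z')\|\le CT^2\rho(E,E')\,e^{-|E-E'|},\qquad\rho(E,E')=e^{-T|I(E)-I(E')|}.\tag{17}$$

To find the prefactor, let $z'=E'$ lie in a compact subset of $(0,E_0)$. Continue $\varphi=\varphi_{f(s)}$ analytically near the segment $[0,i\sigma']$, with $\varphi\cdot\varphi=1$. Put $\xi=-i(h-E_r)^{-1}\partial_s\varphi$, with the reduced resolvent, and $Z=\varphi+\xi/T$. If $(i/T)\partial_s\tilde\chi=(h-E')\tilde\chi-b$, direct differentiation gives

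$$\partial_s(Z\cdot\tilde\chi)=-iT(E_r-E')\,Z\cdot\tilde\chi+iT\,Z\cdot b+T^{-1}\partial_s\xi\cdot\tilde\chi.\tag{18}$$

Apply this to $\tilde\chi_\mp=e^{iE't}\chi_\mp$, which are $O(T)$ by (14), on short horizontal segments ending at $i\sigma'$. There $E_r-E'=i\gamma(\sigma')u+O(u^2)$, where the Hellmann–Feynman formula gives

$$\gamma(\sigma)=-\partial_\sigma\mathcal E=\|w\varphi\|^2\sec\sigma\tan\sigma.$$

Integration of (18) leads to a half-Gaussian integral, and at $s=i\sigma'$

$$Z\cdot\tilde\chi_\mp=\pm i\sqrt{\pi T/(2\gamma)}\,\sec\sigma'\;\varphi\cdot wv+O(1)=\pm i\sqrt{\pi T/2}\;j_{E'}\cdot v+O(1).$$

On the vertical segment put $d(\sigma)=e^{TI(E')-TG(\sigma)}D(iT\sigma)$. It is $O(T)$ by (15), and $d(\sigma')=\tilde\chi_--\tilde\chi_+$. By (18) with $b=0$, the number $Z\cdot d$ changes only by $O(1)$. The component of $d$ orthogonal to $\varphi$ has a source $O(T)$, and the spectral gap damps it at rate $cT$ as $\sigma$ decreases. Therefore

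$$d(\sigma)=i\sqrt{2\pi T}\,(j_{E'}\cdot v)\,\varphi_{\sec\sigma}+O\big(1+Te^{-cT(\sigma'-\sigma)}\big).\tag{19}$$

For $E'<E<E_0$ the vertical part of $\mathcal T_\infty v$ dominates exponentially. Its exponent $T[G(\sigma)-E\sigma]$ has an interior maximum at $\sigma(E)$, with second derivative $-T\gamma$. Laplace's method gives

$$\mathcal T_\infty(E,E')v=2\pi T\rho(E,E')\big[j_E\,(j_{E'}\cdot v)+O(T^{-1/2})\big].\tag{20}$$

We now return to the finite barrier. Let $K(z)=w(H_0-z)^{-1}w$ and $K_\infty(z)=w(h(0)-z)^{-1}w$. Their difference is

$$\Delta=K-K_\infty=-w(H_0-z)^{-1}Y(h(0)-z)^{-1}w.$$

On $\mathrm{Im}\,z=\eta$ both resolvents are bounded by $4T$, so $\|\Delta\|\le CT$. For $E\le E_1$ the kernel of $(h(0)-z)^{-1}$ decays exponentially, while $Y$ vanishes on $[-L,L]$. With the resolvent identity this gives

$$\|\Delta(z)\|+\|w(H_0-z)^{-1}Y\|\le CTe^{-cL}=O(T^{-\infty}),\qquad E\le E_1.\tag{21}$$

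For a source $b$, the function $q$ is the unique solution of the Volterra equation $q=f(b+Kq)$. Hence

$$\mathcal T=\mathcal T_\infty+\mathcal T_\infty\Delta\mathcal T=\mathcal T_\infty+\mathcal T\Delta\mathcal T_\infty,\tag{22}$$

where products mean $\int dz''/2\pi$ along $\mathrm{Im}\,z''=\eta$. Splitting $\Delta=\Delta_<+\Delta_>$ at $E_1$ and using both identities, we get

$$\mathcal T=\mathcal T_\infty+\mathcal T_\infty\Delta_<\mathcal T+\mathcal T_\infty\Delta_>\big(\mathcal T_\infty+\mathcal T\Delta_<\mathcal T_\infty+\mathcal T\Delta_>\mathcal T_\infty\big).$$

Let $\mathcal N=\sup\|\mathcal T\|/\rho$, which is finite because $I$ is bounded. All the integrals converge by (17), and $\rho(E,E'')\rho(E'',E')\le\rho(E,E')$. The terms containing $\Delta_<$ therefore contribute $O(T^{-\infty})\mathcal N$. In the last term both arguments of $\mathcal T$ lie above $E_0$, where $\rho=1$, so the first bound in (13) suffices. Thus $\mathcal N\le CT^8+O(T^{-\infty})\mathcal N$, and with (13)

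$$\|\mathcal T(z,z')\|\le CT^8\rho(E,E')\,e^{-|E-E'|}.\tag{23}$$

Now insert (23) in (22), with $E$ and $E'$ in a compact subset of $(0,E_0)$. The $\Delta_<$ term is $O(T^{-\infty})\rho$. So is the $\Delta_>$ term, which carries the factor $e^{-TI(E)-TI(E')}$. Hence $\mathcal T-\mathcal T_\infty=O(T^{-\infty})\rho$ there. Together with (11), (20) and (23), this proves Result 1.

For Result 2 we take $z'=E'$ and write the solution of (10) for the finite barrier as

$$\chi=F+\Theta(t)U(t,0)D(0)+\chi_1,$$

with $F$ and $D$ as above. The jumps at $t=0$ cancel, so $i\dot\chi_1=H(t)\chi_1+YF$. The outgoing wave is

$$\Omega D(0)-i\int e^{iH_0t}YF\,dt+i\int e^{iH_0t}wq_1\,dt,\tag{24}$$

where $\hat q_1=\mathcal T\hat b$ and $\hat b(z)=-w(H_0-z)^{-1}Y\hat F(z)$. By (19), the first term gives (8). It remains to show that $\Pi$ applied to the other two is $O(T^{-\infty})e^{-TI(E')}$.

Let $\mu^2=(V_0-E_0)/2$. Conjugation of the heat kernel with $e^{\pm\mu x}$ gives $\|Ye^{-\tau h(0)}W\|\le Ce^{-\mu L-(V_0-\mu^2)\tau}$. Apply Duhamel's formula with this semigroup on the imaginary axis, and use (15) and $G(\sigma)\le E_0\sigma$. The result is

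$$\|YD(i\tau)\|\le CTe^{-TI(E')+E_0\tau}\big[e^{-(V_0-E_0)(\tau'-\tau)}+e^{-\mu L}\big].$$

We also have $\|\Pi e^{iH_0t}\|\le e^{-E_1\mathrm{Im}\,t}$ and $(E_1-E')\sigma'>I(E')$. Equation (16) with $B=\Pi e^{iH_0t}Y$ therefore bounds the second term of (24) as required.

The choice $B=e^{izt}Y$ gives in the same way $\|Y\hat F(z)\|=O(T^{-\infty})e^{-TI(E')}/E$ for $E\ge E_1$. For $E\le E_1$, Eqs. (14)–(16) give $\|\hat F(z)\|\le CT^2e^{TI(E)-TI(E')}$, and (21) supplies the small factor. In both cases

$$\|\hat b(z)\|=O(T^{-\infty})\,\frac{e^{TI(E)-TI(E')}}{1+\max(E,0)}.$$

By (23), $\|\hat q_1(E)\|=O(T^{-\infty})e^{-TI(E')}/E$ for $E\ge E_1$. The squared norm of the projected third term is at most $2\int_{E_1}^\infty\|\hat q_1\|^2\|w\psi_E\|^2dE$. Since $H_0\ge-\partial_x^2$,

$$2\int\frac{\|w\psi_E\|^2}{1+E}\,dE=\mathrm{Tr}\,w(H_0+1)^{-1}w\le\tfrac12\int W\,dx.$$

This proves Result 2.

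Result 3 concerns a level which approaches the continuum exponentially in time. Levels that reach it at a finite time were studied in Ref. [10]. Put $m=\frac12\int W\,dx$. For small $g$, the operator $h(g)$ has exactly one bound state, with decay constant $\kappa_g=mg+O(g^2)$ [11]. The gap above $E_r(g)$ is thus at least $cg^2$ for $0<g\le1$.

The inequality $\|\psi\|_\infty^2\le\|\psi\|\|\partial_x\psi\|$ gives $gW\le h(g)-E_r(g)+4m^2g^2$. Analytic perturbation theory therefore applies in a disc of fixed radius around each real $s$. Cauchy's estimates give $\|\xi\|+\|\partial_s\xi\|\le Cg^{-2}$, where $g=f(s)$.

Introduce $y=x/\sqrt T$ and $r=s-\ln(2m\sqrt T)$, and fix a large $R$. Apply (18) on the real axis to $U(t,0)\varphi_1$, from $s=0$ to $r=-R$. The finite barrier adds an error $T\|YZ\|$. Outside the well, $Z$ is $e^{-\kappa_g|x|}$ times a polynomial of degree at most two, and $\kappa_gL\ge cT^{1/6}$. This error is thus $O(T^{-\infty})$. At $r=-R$ the overlap with the instantaneous ground state therefore has modulus $1-O(e^{-2R})-o(1)$.

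Let $\psi_T$ evolve from this ground state for $r\ge-R$ in the infinitely thick barrier, with energies measured from $V_0$. In the new variables the well is $-Tf(s)W(\sqrt Ty)$. As a form on $H^1$, it differs by $O(T^{-1/4}e^{-r})$ from the potential in

$$i\partial_r\Psi=-\partial_y^2\Psi-2e^{-r}\delta(y)\Psi.\tag{25}$$

In both problems the potential energy and the rate of change of the total energy are bounded by $Ce^{-r}\|\partial_y\psi\|$. By Gronwall's inequality the $H^1$ norms stay bounded for $r\ge-R$, uniformly in $T$. Differentiating $\langle\Psi,\psi_T\rangle$, we see that this overlap changes by only $O(T^{-1/4})$.

To restore the finite barrier, multiply $\psi_T$ by a smooth cutoff supported in $|x|<L$ and equal to one in $|x|<L/2$. The residual in the Schrödinger equation is $O(\sqrt T/L)=O(T^{-1/6})$ per unit $r$. The discarded part has norm $O(T^{-1/6})\|y\psi_T\|$, and $\|y\psi_T\|$ grows at most linearly in $r$. Both errors are $o(1)$ up to $r=2\ln T$. The part of the pulse after $r=\ln T$ has time-integrated norm $O(T^{-1/2})$.

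Now let $T\to\infty$ and then $R\to\infty$. The characteristic function of $\varepsilon$ in $\Xi$ tends to $\lim_{r\to\infty}\langle\Psi(r+r_0),\Psi(r)\rangle$, as a function of $r_0$. Here $\Psi$ is a normalized solution of (25) that approaches the instantaneous bound state, up to a phase, as $r\to-\infty$.

Such a solution can be found by a transform in time, as for other point wells [12]:

$$\Psi=N\int Q(\varepsilon)\,e^{i\sqrt\varepsilon|y|-i\varepsilon r}d\varepsilon,\qquad Q=e^{-\pi\varepsilon/4}\,\Gamma(-i\varepsilon)^{1/2},\qquad N^{-2}=4\pi\sqrt{2\pi}.\tag{26}$$

The roots are cut along the negative imaginary axis, and the contour runs from $\infty e^{5\pi i/4}$ to $+\infty$ above the origin. The identity $Q(\varepsilon+i)=-i\sqrt\varepsilon\,Q(\varepsilon)$ gives $\partial_y\Psi(0^+,r)=-e^{-r}\Psi(0,r)$, so (25) holds.

For $r\to-\infty$ put $\varkappa=e^{-r}$ and $\varepsilon=-\varkappa^2\omega$. By Stirling's formula, the overlap with the bound state $\sqrt\varkappa e^{-\varkappa|y|}$ is, up to a phase,

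$$2N(2\pi)^{1/4}\varkappa\int\frac{\exp[\frac i2\varkappa^2\omega(\ln\omega-1)]}{\omega^{1/4}(1+\sqrt\omega)}\,[1+O(\varkappa^{-2})]\,d\omega.$$

Integrate along $\arg\omega=-\pi$ to $-1$, along the unit circle to $-i$, and along the straight line from $-i$ through $1$ to infinity. The exponent has negative real part except at the saddle $\omega=1$. The saddle contributes $\sqrt\pi/\varkappa$ to the modulus of the integral, so the modulus of the overlap tends to one.

For $r\to+\infty$ deform the contour to the ray $\arg\varepsilon=5\pi/4$ and the positive axis. The ray contributes $O(r^{-1/4})$ in norm. The positive axis gives two free outgoing waves with total energy density $8\pi N^2\sqrt\varepsilon\,|Q|^2$. Since $|\Gamma(-i\varepsilon)|^2=\pi/(\varepsilon\sinh\pi\varepsilon)$, this density is (9). Result 3 follows from the convergence of the characteristic functions.

We turn to the two structures of Ref. [5]. Structure A is the rectangular barrier of half-width $L$. Structure B has in addition a shelf of height $\tilde V$ and width $\ell$ on each side, with $E_i<\tilde V<V_0$. We fix $E_i\in(0,E_0)$ and choose $E_1>\tilde V$ in case B. We let $L/T$, and $\ell/T$ in case B, tend to positive limits. In case A we set $\ell=0$. Put

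$$k=\sqrt E,\quad\kappa=\sqrt{V_0-E},\quad\tilde k=\sqrt{E-\tilde V},\quad\tilde\kappa=\sqrt{V_0-\tilde V},\quad X(E)=\kappa L+\ell\sqrt{\max(\tilde V-E,0)}.$$

With a suitable phase of $\psi_E$, matching at the steps gives $w\psi_E=\alpha(E)[we^{-\kappa x}+O(T^{-\infty})]$ for $E\le E_1$, where $\alpha>0$ and

$$\alpha^2=\frac{k\,e^{-2\kappa L}/\pi}{k^2\big(\cos\tilde k\ell+\frac{\kappa}{\tilde k}\sin\tilde k\ell\big)^2+\big(\tilde k\sin\tilde k\ell-\kappa\cos\tilde k\ell\big)^2}\le Ce^{-2X}.\tag{27}$$

In case A this is $\alpha^2=ke^{-2\kappa L}/(\pi V_0)$. The Wronskian of $\psi_E(x)$ and $\psi_E(-x)$ gives $t_E=4\pi i\kappa\alpha^2$, and (5) gives $\beta=\alpha n$ with $n(E)=j_E\cdot we^{-\kappa x}>0$. Both hold up to relative errors $O(T^{-\infty})$.

We take a packet whose duration is comparable to that of the pulse:

$$A(E)=\sqrt T\,\Lambda\big(T(E-E_i)\big),\qquad\lambda(s)=\int\Lambda(\varepsilon)e^{-i\varepsilon s}d\varepsilon.\tag{28}$$

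Here $\Lambda$ is normalized, $|\Lambda(\varepsilon)|\le Ce^{-c\varepsilon^2}$, and $\lambda$ has no zeros on the imaginary axis. A Gaussian with any linear phase, that is, any arrival time, qualifies. A subscript $i$ means evaluation at $E_i$. Let $\tau_{BL}=-\partial_EX(E_i)$ and $\theta=\lim\tau_{BL}/T$. We also need

$$J(\theta)=\int\big|\mathfrak t(f(u+i\theta))\,\lambda(u+2i\theta)\big|^2du,\qquad
\mathfrak t(g)=1+\frac{we^{\kappa_ix}\cdot[g^{-1}-K_\infty(E_i)]^{-1}we^{-\kappa_ix}}{2\kappa_i}.\tag{29}$$

The function $\mathfrak t(g)$ is the factor by which a static well $-gW$ multiplies the tunneling amplitude.

**Result 4.** On $[0,V_0]$ the function $\Phi(E)=\lim X(E)/T+|I(E)-I_i|$ can attain its minimum only at $E_i$, at $V_0$, or, in case B with $\tilde V<E_0$, at $\tilde V$. The total transmission probability is $1+o(1)$ times the sum of those of the following terms whose energy is a minimizer. Each such term is the weight transmitted near that energy.

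$$E_i:\qquad P_{dir}=8\pi\kappa_i^2\alpha_i^4\,J(\theta),\tag{30}$$

$$V_0:\qquad P_{ERA}=\pi\alpha_i^2n_i^2\,|\lambda(i\theta+i\sigma_i)|^2\,e^{-2TI_i},\tag{31}$$

$$\tilde V:\qquad P_{AAT}=P_{ERA}\,\frac{n(\tilde V)^2}{\tilde\kappa^2}\sqrt{\frac{\pi}{2T\nu^3}}\;e^{2TI(\tilde V)-2\tilde\kappa L}.\tag{32}$$

Here $\nu$ is the right derivative of $\Phi$ at $\tilde V$.

To prove this, note that $\Phi$ decreases on $[0,E_i]$. It is strictly concave on $[E_i,V_0]$ in case A, and on each of $[E_i,\tilde V]$ and $[\tilde V,V_0]$ in case B. It also decreases above $E_0$. This locates the minimizers. Concavity further shows that the right derivative at a minimizer below $V_0$ is positive. Thus $\theta<\sigma_i$ whenever (30) is used, and $\nu>0$ whenever (32) is used.

The part of the packet with $|E-E_i|>\delta$ has norm $O(e^{-c\delta^2T^2})$ and can be dropped by unitarity. In the rest, with $\varepsilon=T(E-E_i)$, we have $\alpha/\alpha_i\to e^{\theta\varepsilon}$ and $e^{-T(I-I_i)}\to e^{\sigma_i\varepsilon}$. Both ratios are bounded by $Ce^{C|\varepsilon|}$, so

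$$\int A\beta e^{-TI}dE=T^{-1/2}\alpha_in_ie^{-TI_i}\,[\lambda(i\theta+i\sigma_i)+o(1)].\tag{33}$$

Results 2 and 3 now give (31) for the weight above $E_1$. For $E\le E_1$, Eqs. (6) and (27) bound the transmitted amplitude by $\exp[-X_i-T\Phi(E)+o(T)]$. Everything away from the minimizers is therefore exponentially negligible.

Near $E_i$, choose $\sigma_1\in(\theta,\sigma_i)$ and then a small $\delta$. For $|\mathrm{Im}\,s|\le\sigma_1$ we have $|f|\le\sec\sigma_1$, so $\mathrm{Re}\,h(f)-E'\ge c$. Hence $\chi_0=(h-E')^{-1}fwv$ is analytic there. The function $\chi_0+(i/T)(h-E')^{-1}\partial_s\chi_0$ solves the equation for $\tilde\chi$ with residual $O(T^{-2}e^{-|u|})$. By the contraction property, $e^{iE't}F=\chi_0+O(T^{-1}e^{-|u|})$ on $\mathrm{Im}\,s=\sigma_1$.

Use (16) at the height $T\sigma_1$. Since $\sigma_1<\sigma(E)$, Eq. (15) bounds the terms containing $D$ by $Ce^{-cT-\sigma_1T(E-E')}$ when $E\ge E'$. With $\mathcal T-\mathcal T_\infty=O(T^{-\infty})\rho$, we obtain

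$$\mathcal T(E,E')=T\int e^{iT(E-E')s}\,[\cosh s-K_\infty(E')]^{-1}ds+O\big(e^{-\sigma_1T(E-E')}\big).\tag{34}$$

This justifies, in the present setting, the frozen Green function approximation of Ref. [6]. The integral is itself $O(e^{-\sigma_1T(E-E')})$, and the case $E<E'$ follows by transposition. Because $\theta<\sigma_1$, dominated convergence applies in (4). It gives, in $L^2(d\varepsilon)$,

$$\frac{A_{tr}}{\sqrt T\,\alpha_i^2}\to2i\kappa_i\,e^{\theta\varepsilon}\int e^{i\varepsilon s}\,\mathfrak t(f(s))\,\lambda(s+i\theta)\,ds.$$

The shift $s=u+i\theta$ and Plancherel's theorem give (30).

Near $\tilde V$, Eqs. (7) and (33) give $|A_{tr}|^2=[1+o(1)]\,4\pi TP_{ERA}\,\alpha^2n^2e^{2TI}$. Above $\tilde V$, with $\vartheta=\tilde k\ell-\arctan(\kappa/\tilde k)$, Eq. (27) becomes

$$\alpha^2=\frac{e^{-2\kappa L}}{\pi\tilde\kappa^2}\;\frac{k\tilde k^2}{k^2\cos^2\vartheta+\tilde k^2\sin^2\vartheta}.$$

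Its peaks are the quasi-resonances of the shelf. The factor $e^{2TI-2\kappa L}$ confines $\tilde k$ to the scale $T^{-1/2}$, whereas a period of $\vartheta$ corresponds to a change $O(1/T)$ in $\tilde k$. All other factors are thus constant over a period up to $1+o(1)$, and we may replace the last fraction by its average $\tilde k$. What remains is

$$\int_0^\infty\sqrt\epsilon\,e^{-2T\nu\epsilon}d\epsilon=\tfrac12\sqrt\pi\,(2T\nu)^{-3/2},\qquad\epsilon=E-\tilde V.$$

The corresponding integral below $\tilde V$ is at most $C\int_0^\infty e^{-\ell\sqrt\epsilon}d\epsilon=O(T^{-2})$. This gives (32) and completes the proof of Result 4.

In structure A only direct tunneling and ERA compete, which explains why no AAT was seen there in Ref. [5]. Equating (30) and (31), we find as $L\to\infty$

$$\boxed{\;T_c=\frac{2\tau_{BL}(V_0-E_i)}{I_i}+\frac1{2I_i}\ln\frac{\pi V_0\,n_i^2\,|\lambda(i\theta_c+i\sigma_i)|^2}{8k_i\kappa_i^2\,J(\theta_c)}+o(1)\;}\tag{35}$$

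Here $\tau_{BL}=L/(2\kappa_i)$ and $\theta_c=I_i/(2\kappa_i^2)<\sigma_i/2$. For bounded $T-T_c$, the activated fraction of the transmitted packet is $[1+e^{2I_i(T-T_c)}]^{-1}+o(1)$.

The leading term of (1) is what (35) would give if $\sigma(E)$ were replaced by $\pi/2$, the position of the pole of the pulse. The level always reaches $E$ before that pole. Consequently

$$\lim_{L\to\infty}\frac{T_c}{T_c^{SJ}}=\frac{\pi(E_0-E_i)}{2I_i}>1.$$

For $E_i$ close to $E_0$ we have $I_i\simeq\frac23\sqrt2\,(E_0-E_i)^{3/2}/\|w\varphi_1\|$. The coefficient of $\tau_{BL}$ then grows as $(E_0-E_i)^{-3/2}$, and not as $(E_0-E_i)^{-1}$.

For a square well of depth $V_1$ the ingredients are elementary. Let $k_w\in(0,\pi/2a)$ solve $k_w\tan k_wa=\kappa$, and put $k_g^2=gV_1-\kappa^2$. Then

$$\cos\sigma=\frac{V_1}{k_w^2+\kappa^2},\qquad n^2=\frac{4\kappa^2e^{2\kappa a}\cos^2\sigma\,\cos^2k_wa}{(V_1a+\kappa\cos\sigma)\sin\sigma},$$

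$$\frac{e^{2\kappa a}}{\mathfrak t(g)}=\cos2k_ga+\frac{\kappa^2-k_g^2}{2\kappa k_g}\sin2k_ga.$$

The first example of Ref. [5] has $V_0=V_1=230$ meV, $E_0\simeq127$ meV and $E_i\simeq81$ meV. Evaluation by hand gives $\sigma_i\simeq0.68$ and $I_i\simeq22$ meV, against $\pi(E_0-E_i)/2\simeq72$ meV. The limiting ratio is about 3.3. This does not conflict with the agreement reported in Ref. [5]. At the thickness used there, the logarithmic term supplies more than half of $T_c^{SJ}$, so the leading coefficient was not tested separately.

In structure B with $\tilde V<E_0$, we compare the three values of $\Phi$. To leading order AAT dominates precisely when

$$\frac{\tilde\kappa L}{I(\tilde V)}<T<\frac{X_i-\tilde\kappa L}{I_i-I(\tilde V)}.\tag{36}$$

The window is nonempty if and only if $\tilde\kappa L\,I_i<X_i\,I(\tilde V)$, which holds for a sufficiently wide shelf. Direct tunneling then dominates above the window and ERA below it. Otherwise there is a single crossover, at $T\simeq X_i/I_i$.

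These results are asymptotic. They do not describe leakage from the rising level through a moderately thin barrier, which is visible in some of the simulations of Ref. [5]. The proofs also rely on the sign of $\mathrm{Im}f$ in the strip, and they do not cover a Gaussian pulse as they stand.

In conclusion, we have obtained the probabilities of direct tunneling, AAT and ERA for an opaque barrier with a pulsed well, each with vanishing relative error. The cost of activation is set by the imaginary time at which the resonant level meets the particle energy. This gives the crossover time (35) and the AAT window (36). The elevated particles emerge in a line of width $\hbar/T$ whose envelope (9) is independent of the shape of the well.
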